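\documentclass[final,1p,times]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{Stable kinetic inflation from a deformed Brans-Dicke phase space: exact solutions, covariant action and primordial spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rasouli, Marto and Moniz found numerically that a nonzero Poisson bracket between the momenta of vacuum Brans-Dicke (BD) cosmology produces an accelerating epoch with a graceful exit. The number of e-folds, the Lagrangian and the perturbations were left open. We solve the model for an arbitrary deformation and an arbitrary coupling $\omega(\phi)>-3/2$. For constant $\omega$ and every power-law deformation, an inflationary stage that ends and obeys the null energy condition in the Einstein frame (EF) shrinks the comoving Hubble radius by less than a factor $3/2$. An exactly solvable broken power law gives instead arbitrarily many e-folds, followed by an exit in both the EF and the Jordan frame (JF). For a range of $\omega$, its attractor is also causally geodesically complete in the JF. We then construct a generally covariant action for every deformation. Its linear perturbation equations are the only ones compatible with undeformed constraints and vanishing anisotropic stress. The sound speed obeys $c_s^2=\epsilon/3$, where $\epsilon$ is the first Hubble flow parameter in the EF, and the new solutions are free of ghost and gradient instabilities. Their scalar tilt fixes the tensor-to-scalar ratio and the bispectrum: $n_s=0.968$ gives $r\simeq0.017$ and $f_{\rm NL}^{\rm eq}\simeq-50$, within present bounds.
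\end{abstract}

\begin{keyword}
kinetic inflation \sep deformed phase space \sep Brans-Dicke theory \sep cosmological perturbations
\end{keyword}

\end{frontmatter}

\section{Introduction}

Scalar-tensor gravity, of which the BD theory \cite{BD61} is the basic example, allows the universe to accelerate without a potential or a cosmological constant. Levin showed that this kinetic acceleration falls short of a successful inflation \cite{Lev95}. The vacuum solutions form two families, the X-branch and the D-branch, which respectively expand and contract in the EF. In that frame the BD field is a stiff fluid, so neither family has an accelerated expansion there.

A deformation of the phase space offers a way around this obstacle \cite{RFK11,RM14}. In particular, Rasouli, Marto and Moniz \cite{RMM19} imposed $\{P_a,P_\phi\}=\theta\zeta(a)\phi$ on the momenta of the scale factor $a$ and the BD field $\phi$. For $\zeta=a^n$, they found numerically that the X-branch accelerates in both frames, avoids the big bang and later decelerates. They did not compute the number of e-folds, and they identified the lack of a Lagrangian as the obstruction to a perturbation theory. They also asked what could be gained from other functions $\zeta$ or from a varying $\omega$. Related brackets have been studied for minimally coupled and S\'aez-Ballester scalars \cite{RSFMM18,R22,RM24}. In \cite{RM24}, the deformation appears as a pressure linear in $\dot\phi$, the analysis remains homogeneous, and the Lagrangian is again reported as unavailable. Perturbation equations are known for noncommuting space-time coordinates, see for instance \cite{YRW26}, but that is a different deformation.

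The objective of this paper is to turn the proposal of \cite{RMM19} into a theory that inflates for long enough and can be tested. Specifically, we show the following.
(i) The background equations are solvable by quadratures, and no smooth deformation produces a change of branch.
(ii) With $\zeta=a^n$ and constant $\omega$, an inflationary stage that ends and obeys the EF null energy condition has fewer than $\ln(3/2)$ physical e-folds. This bound is sharp.
(iii) A broken power law yields an unbounded number of e-folds and a graceful exit, for an open set of initial conditions. Its attractor can be nonsingular in the JF.
(iv) Every deformation follows from a local, generally covariant action.
(v) In this theory the solutions in (iii) have no ghost or gradient instability, and their spectra are compatible with current constraints. The nonsingular stage of \cite{RMM19}, by contrast, is unstable.

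Several of our tools come from earlier work. The analogy between deformed momenta and a magnetic field was noted in \cite{RFK11}. The term that we are led to has the form of the cuscuton \cite{ACG07}. A single field with both canonical and cuscuton kinetic terms appears in tachyacoustic cosmology \cite{BKSW10}, and a cuscuton accompanying a separate inflaton was studied in \cite{IIKS19,BGM22}. Our three-form is modelled on that of Henneaux and Teitelboim \cite{HT89}. Once the local dynamics has been identified as a particular k-inflation model \cite{ADM99}, we use the general formulas of \cite{GM99,CHKS07}. To our knowledge, this identification and the results (i)--(v) are new.

In section \ref{setting}, we integrate the deformed equations. Section \ref{solutions} treats power-law and broken power-law deformations. Section \ref{horizon} concerns the horizon problem and the initial singularity. We construct the covariant theory in section \ref{covariant} and study its perturbations in section \ref{pert}. Section \ref{conclusion} summarizes the results and their limitations.

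\section{Deformed Brans-Dicke dynamics and its general solution}
\label{setting}

We take the JF action and the spatially flat line element
\begin{equation}
S_{\rm BD}=\int d^4x\sqrt{-\gamma}\left[\phi R-\frac{\omega(\phi)}{\phi}\gamma^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\right],\qquad
ds^2=-\mathcal N^2dt^2+a^2d\mathbf x^2 .
\end{equation}
Throughout, $a>0$, $\phi>0$ and $\xi\equiv(1+2\omega/3)^{1/2}>0$. The Hamiltonian is
\begin{equation}
\mathcal H=\frac{\mathcal N}{6\xi^2}\left[-\frac{\omega P_a^2}{6a\phi}+\frac{\phi P_\phi^2}{a^3}-\frac{P_aP_\phi}{a^2}\right],
\end{equation}
and the nonvanishing brackets are
\begin{equation}\label{bracket}
\{a,P_a\}=\{\phi,P_\phi\}=1,\qquad \{P_a,P_\phi\}=B(a,\phi).
\end{equation}
The functions $B$ and $\omega$ are smooth and otherwise arbitrary. The model of \cite{RMM19} has $B=\theta\zeta(a)\phi$.

Choose $\mathcal A(a,\phi)$ with $\partial_a\mathcal A=B$. Then $\{P_a,P_\phi+\mathcal A\}=0$, so $P_a$ and $P_\phi+\mathcal A$ are canonical momenta. Eliminating $P_a$ and $P_\phi$ from $P_a\dot a+(P_\phi+\mathcal A)\dot\phi-\mathcal H$ gives
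\begin{equation}\label{L}
L=\frac1{\mathcal N}\left[-6a\phi\dot a^2-6a^2\dot a\dot\phi+\frac{\omega a^3\dot\phi^2}{\phi}\right]+\mathcal A\dot\phi
=\frac{6\tilde a^3}{\mathcal N\sqrt\phi}\left(\dot\sigma^2-\dot\alpha^2\right)+\mathcal A\dot\phi .
\end{equation}
Here a dot denotes $d/dt$, and the EF variables are
\begin{equation}
\tilde a=a\sqrt\phi=e^{\alpha},\qquad d\sigma=\frac{\xi}{2}\frac{d\phi}{\phi},\qquad d\tilde t=\mathcal N\sqrt\phi\,dt,\qquad \tilde H=\frac{d\alpha}{d\tilde t}.
\end{equation}
We vary $\mathcal N$, $\alpha$ and $\sigma$, using $\partial\mathcal A/\partial\alpha=aB$ at fixed $\sigma$, and then set $\mathcal N=1$. The result is
\begin{equation}\label{eom}
\tilde H^2=\left(\frac{d\sigma}{d\tilde t}\right)^2,\qquad
\frac{d}{d\tilde t}\left(\tilde a^3\tilde H\right)=-3j\,\tilde a^3\frac{d\sigma}{d\tilde t},\qquad
\frac{d}{d\tilde t}\left(\tilde a^3\frac{d\sigma}{d\tilde t}\right)=-3j\,\tilde a^3\tilde H,
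\end{equation}
where
\begin{equation}\label{j}
j(a,\phi)\equiv\frac{B(a,\phi)}{18\,\xi a^2\sqrt\phi}.
\end{equation}
For constant $\omega$ and $\zeta=a^n$, the last equation in (\ref{eom}) is the EF wave equation of \cite{RMM19}.

In terms of $w_\pm=\tilde a^3(\tilde H\pm d\sigma/d\tilde t)$, equations (\ref{eom}) become
\begin{equation}
w_+w_-=0,\qquad \frac{dw_\pm}{d\tilde t}=\mp3j\,w_\pm .
\end{equation}
Each $w_\pm$ obeys a linear homogeneous equation, so it vanishes either everywhere or nowhere. On a nonstatic solution, exactly one of the two vanishes. Hence $\tilde H$ is never zero, and
\begin{equation}\label{line}
\sigma=\sigma_0-\lambda\alpha,\qquad\lambda=\pm1,
\end{equation}
with constant $\sigma_0$ and $\lambda$. We label the branches by their EF behavior: $\tilde H>0$ is the X-branch and $\tilde H<0$ is the D-branch. We have thus shown that \emph{no choice of $B$ and $\omega(\phi)$ connects the D-branch to the X-branch.} In particular, neither generalization suggested in \cite{RMM19} can make a D-branch solution expand in the EF. From now on we consider the X-branch, where $\phi$ decreases for $\lambda=+1$ and increases for $\lambda=-1$.

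Let $h(\alpha)$ be the value of $\lambda j$ on the line (\ref{line}), and let a prime denote $d/d\alpha$. Equations (\ref{eom}) reduce to the linear equation $\tilde H'=3(h-\tilde H)$. Therefore
\begin{equation}\label{general}
\tilde H=3e^{-3\alpha}\int e^{3\alpha}h\,d\alpha,\qquad
\tilde t=\int\frac{d\alpha}{\tilde H},\qquad
\epsilon\equiv-\frac{\tilde H'}{\tilde H}=3\left(1-\frac{h}{\tilde H}\right).
\end{equation}
This is the general solution. The EF scale factor accelerates when $\epsilon<1$, and the EF null energy condition reads $\epsilon\ge0$.

The JF Hubble parameter $H=\dot a/a$ follows from
\begin{equation}\label{kappa}
\kappa\equiv(\ln a)'=1+\frac{\lambda}{\xi},\qquad aH=\kappa\,\tilde a\tilde H .
\end{equation}
For constant $\omega$ and $\kappa>0$, the two frames accelerate at exactly the same times.\footnote{Ref.~\cite{RMM19} also tests the sign of $d^2\tilde a/dt^2$, with $t$ the JF time. This is positive when $\epsilon<2-\kappa$, which for $\lambda=-1$ follows from $\epsilon<1$.} They then also share the physical number of e-folds \cite{LPB94},
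\begin{equation}\label{Nbar}
\bar N\equiv\ln\frac{(\tilde a\tilde H)_{\rm end}}{(\tilde a\tilde H)_{\rm in}}=\int_{\rm in}^{\rm end}(1-\epsilon)\,d\alpha .
\end{equation}
Finally, if $\kappa>0$ along (\ref{line}), then $\alpha$ is a function of $a$. Any prescribed history $\tilde H(\alpha)>0$ is then produced by
\begin{equation}\label{recon}
\theta\zeta(a)=6\lambda\xi a^2\phi^{-1/2}\left(3\tilde H+\tilde H'\right).
\end{equation}

\section{Vacuum solutions with constant coupling parameter}
\label{solutions}

\subsection{Power-law case: $\zeta(a)=a^n$}
\label{power}

In this case $h\propto a^{n-3}\tilde a\propto e^{-s\alpha}$, where
\begin{equation}\label{s}
s\equiv(3-n)\kappa-1 .
\end{equation}
Differentiating the last relation in (\ref{general}) gives an autonomous equation that does not contain $\theta$:
\begin{equation}\label{flow}
\epsilon'=(3-\epsilon)(s-\epsilon).
\end{equation}
For $s\le1$, no solution crosses $\epsilon=1$ from below, so inflation never ends. For $s>1$, $\epsilon$ increases throughout inflation. A stage that starts at $\epsilon_{\rm in}\ge0$ then has
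\begin{equation}\label{bound}
\bar N=\int_{\epsilon_{\rm in}}^1\frac{(1-\epsilon)\,d\epsilon}{(3-\epsilon)(s-\epsilon)}
<\int_0^1\frac{d\epsilon}{3-\epsilon}=\ln\frac32 .
\end{equation}
Thus, \emph{for all $n$, $\omega$ and $\theta$, an inflationary stage that ends and has $\epsilon\ge0$ increases $\tilde a\tilde H$ by less than a factor $3/2$.} The bound is approached for $\epsilon_{\rm in}=0$ and $s\to1^+$.

The numerical solutions of \cite{RMM19} have $\lambda=+1$, $\theta>0$, $n\le0$ and $\xi<1$, so that $s\ge2+3/\xi>5$. For this range we can say more.

(i) Setting $s=5$ and $\epsilon_{\rm in}=0$ in the first integral of (\ref{bound}) gives the stronger bound $\bar N<2\ln\frac54-\ln\frac32=\ln\frac{25}{24}$.

(ii) One may impose only the JF condition $\dot H\le0$, which by (\ref{kappa}) means $\epsilon\ge-1/\xi$. The integrand is smaller than $1/(s-\epsilon)$, so we still have
\[
\bar N<\ln\frac{s+1/\xi}{s-1}\le\ln\frac{2\xi+4}{\xi+3}<\ln\frac32 .
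\]

(iii) Equation (\ref{general}) gives $\tilde H\propto\tilde a^{-3}[1-(\tilde a_{\min}/\tilde a)^{s-3}]$ with a constant $\tilde a_{\min}>0$. The zero is simple, so $\tilde a\to\tilde a_{\min}$ only in the infinite past. This explains the absence of a big bang in \cite{RMM19}, and it shows that $\epsilon\to-\infty$ in that limit.

\subsection{Broken power-law case}
\label{broken}

By (\ref{flow}), a power law with $0<s<1$ has an inflationary attractor at $\epsilon=s$. An exit can be supplied by letting the deformation decay faster at large $a$. Fix $0<s<1$, and take $\omega$, $\lambda$ and $\theta$ such that $\kappa>0$ and $\lambda\theta>0$. For $\lambda=+1$, every $\omega>-3/2$ is allowed. We choose
\begin{equation}\label{zeta}
\zeta(a)=\frac{a^n}{\left[1+(a/a_c)^p\right]^2},\qquad n=3-\frac{1+s}{\kappa},\qquad p=\frac{3-s}{\kappa},
\end{equation}
with a constant $a_c>0$. Let $\tilde a_c$ be the value of $\tilde a$ at $a=a_c$ on the line (\ref{line}), and define
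\begin{equation}
x=\frac{\tilde a}{\tilde a_c}=\left(\frac a{a_c}\right)^{1/\kappa},\qquad y=x^{3-s},\qquad
H_c=\frac{\lambda\theta\,a_c^{\,n-3}\,\tilde a_c}{6(3-s)\xi}>0 .
\end{equation}
The constant $\sigma_0$ enters only through $\tilde a_c$, so it needs no tuning. Equation (\ref{j}) gives $3h=(3-s)H_c\,x^{-s}(1+y)^{-2}$. Since $y'=(3-s)y$, the integral in (\ref{general}) is elementary:
\begin{eqnarray}
\tilde H&=&\frac{H_c}{x^3}\left(\frac{y}{1+y}+C\right),\label{Hsol}\\
Q(y)&\equiv&\frac{3-s}{3-\epsilon}=1+2C+(1+C)\,y+\frac Cy,\label{Q}
\end{eqnarray}
where $C$ is an integration constant. For $C=0$,
\begin{equation}\label{attr}
\tilde H=\frac{H_c}{x^s+x^3},\qquad \epsilon=\frac{s+3y}{1+y}.
\end{equation}
This solution joins power-law inflation to the undeformed BD evolution, which has $\epsilon=3$.

Let us now take any X-branch initial data, with the chosen $\lambda$, in the open set
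\begin{equation}\label{IC}
0<\epsilon_{\rm in}<1,\qquad y_{\rm in}<\tfrac17 .
\end{equation}
Then $2/3<Q_{\rm in}<(3-s)/2<3/2$. Solving (\ref{Q}) for $C$ gives
\begin{equation}\label{Cbound}
|C|=\frac{y_{\rm in}\left|Q_{\rm in}-1-y_{\rm in}\right|}{(1+y_{\rm in})^2}<\frac{y_{\rm in}}2<\frac18 .
\end{equation}
The bracket in (\ref{Hsol}) increases with $y$, so $\tilde H$ stays positive and the solution extends to $y\to\infty$. There are two cases.
\begin{itemize}
\item If $C\ge0$, then $Q$ is convex and larger than $1$. Hence $s<\epsilon<3$.
\item If $C<0$, then $Q$ is strictly increasing. Hence $\epsilon_{\rm in}\le\epsilon<3$.
\end{itemize}
In both cases, $Q$ starts below $(3-s)/2$, tends to infinity, and crosses that value exactly once. This crossing is the point $\epsilon=1$.

Therefore, \emph{every solution with initial data (\ref{IC}) has $0<\epsilon<3$ at all later times. It exits from inflation once, simultaneously in the two frames, and then decelerates forever.} By (\ref{Cbound}), the relative difference between its Hubble parameter and (\ref{attr}) is less than $y_{\rm in}(1+y)/(2y)$. We therefore call (\ref{attr}) the attractor.

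\section{Horizon problem and initial singularity}
\label{horizon}

\subsection{Sufficient inflation}

On the solutions just described, $x\tilde H$ is largest at the exit. Comparing with its value at $x=1$ and using (\ref{Cbound}), we get
\[
(x\tilde H)_{\rm end}\ge H_c\left(\tfrac12+C\right)>\tfrac38H_c .
\]
At the initial time, $\tilde H=3h/(3-\epsilon)<\frac32H_c\,x_{\rm in}^{-s}$. Inserting these two inequalities in (\ref{Nbar}) yields
\begin{equation}\label{Nlower}
\bar N>\frac{1-s}{\kappa}\ln\frac{a_c}{a_{\rm in}}-\ln4 .
\end{equation}
In contrast with (\ref{bound}), \emph{the number of e-folds is unbounded.} For example, $s=1/64$ and $x_{\rm in}\le e^{-63}$ give $\bar N>60$ for every $\epsilon_{\rm in}\in(0,1)$.

The sufficient condition of \cite{Lev95,RMM19} requires the comoving particle horizon at an early time to exceed the present comoving Hubble radius $1/(a_0H_0)$. The conformal time $\eta$ is common to both frames. Since $\epsilon>0$, we have $\tilde H\le\tilde H_{\rm in}$ and $\alpha_{\rm end}-\alpha_{\rm in}\ge\bar N$. Consequently,
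\begin{equation}
\eta_{\rm end}-\eta_{\rm in}=\int_{\rm in}^{\rm end}\frac{d\alpha}{\tilde a\tilde H}\ge\frac{1-e^{-\bar N}}{(\tilde a\tilde H)_{\rm in}}=\frac{e^{\bar N}-1}{(\tilde a\tilde H)_{\rm end}}.
\end{equation}
For any given value of $(\tilde a\tilde H)_{\rm end}/(a_0H_0)$, the condition is thus met when $a_{\rm in}/a_c$ is small enough. On the attractor, which extends to $x\to0$, the particle horizon is infinite.

\subsection{Completeness in the Jordan frame}
\label{complete}

On the attractor, relations (\ref{kappa}) give
\begin{equation}\label{JF}
H\propto\frac{x^{1-\kappa}}{x^s+x^3},\qquad \dot H=\frac{1-\kappa-\epsilon}{\kappa}H^2,\qquad
a\,dt\propto x^{2\kappa-1}\left(x^s+x^3\right)\frac{dx}{x}.
\end{equation}
The affine parameter of a JF null geodesic is proportional to $\int a\,dt$. The proper time of a timelike geodesic is $\int a\,dt/\sqrt{a^2+\ell^2}$, with constant $\ell$. Both integrals diverge as $x\to\infty$. Both also diverge as $x\to0$ provided that $0<2\kappa\le1-s$, that is,
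\begin{equation}\label{window}
\lambda=-1,\qquad 1<\xi\le\frac2{1+s}.
\end{equation}
In this range, (\ref{JF}) shows that $H$ and $\dot H$ are bounded. Therefore, \emph{under (\ref{window}) the attractor is timelike and null geodesically complete in the JF, with bounded curvature invariants, while $\epsilon>0$ at all times.}

A concrete example is
\begin{equation}\label{example}
s=\tfrac1{64},\qquad \lambda=-1,\qquad \xi=\tfrac{192}{127}\ \ (\omega\simeq1.93),\qquad n=0,\qquad p=\tfrac{573}{65}.
\end{equation}
At small $a$, its bracket is $\{P_a,P_\phi\}=\theta\phi$, the simplest one considered in \cite{RMM19}.

The coupling need not remain small at late times. Take $\lambda=-1$ and $\xi=\xi_0/(1-\phi)$ for $0<\phi<1$, with $\xi_0$ in the range (\ref{window}). Equation (\ref{line}) is then solved by
\[
\phi=\frac{x^{2/\xi_0}}{1+x^{2/\xi_0}},\qquad \kappa=1-\frac{1-\phi}{\xi_0}>0 .
\]
Hence (\ref{recon}) defines a smooth $\zeta(a)$ for which (\ref{attr}) is again a solution. The limit $x\to0$ is the same as before, so the JF remains complete. Moreover, $(\ln aH)'=1-\epsilon+\kappa'/\kappa$ is positive whenever $\epsilon<1$ and tends to $-2$ at late times. Both frames therefore inflate and exit. In this version, $\phi\to1$ and $\omega\to\infty$ after inflation.

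The completeness concerns the JF only. In the infinite past $\phi\to0$, and the EF metric is past incomplete, in agreement with \cite{BGV03}. This frame dependence is known from other scalar-tensor models \cite{W14}.

\section{Covariant formulation}
\label{covariant}

The bracket (\ref{bracket}) refers to homogeneous fields, so its extension to general fields needs a principle. In the homogeneous model, the deformation leaves the constraint unchanged, and the only metric momentum that it involves is the one conjugate to the volume. We require both properties to persist, and we first show that they fix the form of the field equations. We then give an action.

We assume that $\phi$ has a timelike gradient and that its level sets $\Sigma_\phi$ are compact and connected. For the flat background, they are tori of arbitrarily large coordinate volume $\mathcal V_0$.

\subsection{Form of the field equations}
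\label{rigid}

Let $\tilde\gamma_{\mu\nu}=\phi\gamma_{\mu\nu}$ be the EF metric and $\tilde u^\mu$ the future unit normal to $\Sigma_\phi$. Define
\[
\tilde q_{\mu\nu}=\tilde\gamma_{\mu\nu}+\tilde u_\mu\tilde u_\nu,\qquad Y=\left(-\tilde\gamma^{\mu\nu}\partial_\mu\sigma\,\partial_\nu\sigma\right)^{1/2}.
\]
Up to a boundary term, $S_{\rm BD}=\int d^4x\sqrt{-\tilde\gamma}\,(\tilde R+6Y^2)$. Any modification of its metric equations can be written as
\begin{equation}\label{Einstein}
2\tilde G_{\mu\nu}=6Y^2\left(\tilde u_\mu\tilde u_\nu+\tilde q_{\mu\nu}\right)+\tau_{\mu\nu}.
\end{equation}
We call an extension of (\ref{eom}) \emph{minimal} if it satisfies two conditions.
\begin{itemize}
\item[(M1)] The Hamiltonian and momentum constraints on $\Sigma_\phi$ are unchanged: $\tau_{\mu\nu}\tilde u^\nu=0$.
\item[(M2)] The trace-free evolution equations are unchanged: $\tau_{\mu\nu}$ has no anisotropic stress.
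\end{itemize}

These conditions give $\tau_{\mu\nu}=\Pi\tilde q_{\mu\nu}$ for some scalar $\Pi$. The source in (\ref{Einstein}) is then a perfect fluid with $\rho=6Y^2$ and $P=6Y^2+\Pi$. The lapse of the $\sigma$ foliation is $1/Y$, so the acceleration of $\tilde u^\mu$ is $-D_\mu\ln Y$, where $D_\mu$ is the derivative along $\Sigma_\phi$. The spatial part of the Bianchi identity becomes
\begin{equation}
0=D_\mu P-(\rho+P)D_\mu\ln Y=Y\,D_\mu\!\left(\frac{\Pi}{Y}\right).
\end{equation}
Hence $\Pi/Y$ is constant on each level set. We write $\Pi=-12h(\sigma)Y$, so that
\begin{equation}\label{P}
P=6Y^2-12h(\sigma)Y,\qquad \rho=Y\frac{\partial P}{\partial Y}-P=6Y^2 .
\end{equation}
These are the pressure and energy density of a scalar field with Lagrangian $P(\sigma,Y)$. Its field equation is the remaining component of the Bianchi identity. On an X-branch background we have $Y=\tilde H$ and $\epsilon=(\rho+P)/(4\tilde H^2)=3(1-h/\tilde H)$. Thus $h$ is the function already introduced in (\ref{general}).

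The function $h$ may differ from one solution to another. However, its first-order change $\delta h(\sigma)$ is evaluated on the background and is therefore homogeneous. It drops out of the linearized equations at every wave number $k\neq0$. We conclude that \emph{all minimal extensions have the same linear equations for inhomogeneous perturbations, namely those of (\ref{P}) with the background function $h$.}

\subsection{Action for an arbitrary deformation}
\label{action}

Let $\mathcal V(\phi)$ be the JF volume of $\Sigma_\phi$, and let $\bar a=(\mathcal V/\mathcal V_0)^{1/3}$ be the mean scale factor. The Lagrangian (\ref{L}) suggests
\begin{equation}\label{Sglobal}
S=S_{\rm BD}+\mathcal V_0\int\mathcal A\big(\bar a(\phi),\phi\big)\,d\phi,
\end{equation}
where the integral runs towards the future. This action has a local form. We introduce two scalars, $b>0$ and $m$, and a closed three-form $F$. The form $F$ is positive on the level sets, has flux $\int_{\Sigma_\phi}F=\mathcal V_0$, and is varied by exact forms. Let $\Omega$ be the contraction of the JF volume form with the JF unit normal $u^\mu$. We define
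\begin{equation}\label{Slocal}
S=S_{\rm BD}+\int d\phi\wedge\Big\{\big[\mathcal A(b,\phi)-mb^3\big]F+m\,\Omega\Big\}.
\end{equation}
Varying $m$, $b$ and $F$ gives, respectively,
\begin{equation}\label{aux}
\Omega=b^3F\ \ {\rm on}\ \Sigma_\phi,\qquad m=\frac{B(b,\phi)}{3b^2},\qquad d\phi\wedge d\big[\mathcal A(b,\phi)-mb^3\big]=0 .
\end{equation}
By the second equation, the third reduces to $b^3d\phi\wedge dm=0$. So $m$ is constant on each $\Sigma_\phi$. The first equation shows that the average of $b^3$ with respect to $F$ is $\bar a^3$. Since $\Sigma_\phi$ is connected, $b=\bar a$ at some point of it. Evaluating $m$ at that point, we find
\begin{equation}\label{m}
m=\frac{B(\bar a,\phi)}{3\bar a^2}.
\end{equation}
In the same way, $\mathcal A(b,\phi)-mb^3=\mathcal A(\bar a,\phi)-m\bar a^3$. Substituting this in (\ref{Slocal}) returns (\ref{Sglobal}).

Equations (\ref{aux}) place no restriction on the metric or on $\phi$. To see this, set $b=\bar a$, define $m$ by (\ref{m}), and let $F_\Sigma$ be the restriction of $\Omega/\bar a^3$ to the level sets. Its integral is the constant $\mathcal V_0$. In product coordinates we therefore have $\partial_\phi F_\Sigma=d_\Sigma\beta$ for some two-form $\beta$. Then $F=F_\Sigma+d\phi\wedge\beta$ is closed, and (\ref{aux}) holds.

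Beyond $S_{\rm BD}$, the metric enters (\ref{Slocal}) only through
\begin{equation}\label{cusc}
\int m\,d\phi\wedge\Omega=\int d^4x\sqrt{-\gamma}\;m\,u^\mu\partial_\mu\phi
=\int d^4x\sqrt{-\tilde\gamma}\;\frac{2m}{\xi\sqrt\phi}\,\tilde u^\mu\partial_\mu\sigma .
\end{equation}
Since $\tilde u^\mu\partial_\mu\sigma=\pm Y$, this Lagrangian is linear in $Y$. It therefore contributes a pressure equal to itself and no energy density. Using (\ref{m}) and (\ref{j}), we obtain (\ref{Einstein}) with
\begin{equation}\label{tau}
\tau_{\mu\nu}=12\,j(\bar a,\phi)\,\big(\tilde u^\rho\partial_\rho\sigma\big)\,\tilde q_{\mu\nu}.
\end{equation}
The equation for $\phi$ follows from the others by diffeomorphism invariance, because $d\phi\neq0$. For homogeneous fields $\bar a=a$, and (\ref{Einstein}) becomes
\[
\tilde H^2=\left(\frac{d\sigma}{d\tilde t}\right)^2,\qquad \frac{d\tilde H}{d\tilde t}=-3\tilde H^2-3j\,\frac{d\sigma}{d\tilde t}.
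\]
These are the first two equations in (\ref{eom}), and they imply the third.

Consequently, \emph{for every $B$ and $\omega(\phi)$, the covariant action (\ref{Slocal}) is a minimal extension that reproduces all nonstatic solutions of the deformed model.} If $\zeta=a^2$, then $m=\theta\phi/3$ and no auxiliary fields are needed. The deformation is then exactly the cuscuton term $\pm\frac13\theta\phi\,(-\gamma^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi)^{1/2}$.

\section{Cosmological perturbations}
\label{pert}

\subsection{Mukhanov-Sasaki equation and stability}

We expand (\ref{Sglobal}) in the gauge $\delta\phi=0$. Up to a constant, its last term equals
\[
\int\left[m_0(\phi)\,\mathcal V+O(\delta\mathcal V^2)\right]d\phi,
\]
where $m_0$ is the background value of (\ref{m}). The part linear in $\mathcal V$ is (\ref{cusc}) with $m=m_0(\phi)$, which together with $S_{\rm BD}$ gives the Lagrangian $\tilde R+P$. For perturbations without a homogeneous part, $\delta\mathcal V$ is of second order, so the remainder is of fourth order. The quadratic and cubic actions of the modes with $k\ne0$ are therefore exactly those of (\ref{P}).

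To restore the reduced Planck mass $M$, we multiply the action by $M^2/2$. For a general Lagrangian $P(\sigma,Y)$, Garriga and Mukhanov \cite{GM99} showed that the curvature perturbation $\mathcal R$ on uniform-field slices has the action
\begin{equation}
S_2=\frac12\int d\eta\,d^3x\;z^2\left[(\partial_\eta\mathcal R)^2-c_s^2(\nabla\mathcal R)^2\right],\qquad
c_s^2=\frac{\partial_YP}{\partial_Y\rho},\qquad z^2=\frac{2M^2\tilde a^2\epsilon}{c_s^2}.
\end{equation}
Because $\delta\phi=0$, $\mathcal R$ is the same in both frames. From (\ref{P}) we get $c_s^2=1-h/\tilde H$. Comparison with (\ref{general}) then gives
\begin{equation}\label{cs}
c_s^2=\frac\epsilon3,\qquad z=\sqrt6\,M\tilde a .
\end{equation}
The variable $v=z\mathcal R$ thus obeys
\begin{equation}\label{MS}
\frac{d^2v_k}{d\eta^2}+\left(\frac\epsilon3\,k^2-\frac1{\tilde a}\frac{d^2\tilde a}{d\eta^2}\right)v_k=0 .
\end{equation}
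This is the Mukhanov-Sasaki equation sought in \cite{RMM19}. It holds for every deformation, without a slow-roll approximation. For $B=0$ we have $\epsilon=3$, and the BD equation is recovered. The canonical tensor modes $v^T_k$ obey (\ref{MS}) with $\epsilon/3$ replaced by $1$.

Since $z^2>0$, there is never a ghost. Short waves propagate stably and subluminally exactly when $0<\epsilon<3$. \emph{This holds at all times on the attractor, and from the initial time onwards for all data (\ref{IC}).} In contrast, the early stage described in item (iii) of section \ref{power} has $\epsilon<0$. There, short waves grow at a rate proportional to $k$ in every minimal extension.

\subsection{Primordial spectra}

With (\ref{cs}), the scalar and tensor spectra are
\begin{equation}\label{spectra}
\mathcal P_{\mathcal R}=\frac{k^3|v_k|^2}{12\pi^2M^2\tilde a^2},\qquad
\mathcal P_T=\frac{4k^3|v^T_k|^2}{\pi^2M^2\tilde a^2}.
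\end{equation}
We evaluate them on the attractor. Observable modes leave the horizon tens of e-folds before the exit, so we take the limit $k\ll\tilde a_cH_c$. These modes freeze while $y\ll1$. In that regime $\epsilon=s$ and $\tilde a\propto(-\eta)^{-1/(1-s)}$, so that
\[
\frac1{\tilde a}\frac{d^2\tilde a}{d\eta^2}=\frac{\nu^2-1/4}{\eta^2},\qquad \nu=\frac32+\frac{s}{1-s}.
\]
Up to phases, the Bunch-Davies modes are
\begin{equation}
v_k=\frac{\sqrt{-\pi\eta}}2\,H^{(1)}_\nu(-c_sk\eta),\qquad v^T_k=\frac{\sqrt{-\pi\eta}}2\,H^{(1)}_\nu(-k\eta).
\end{equation}
At small argument, the modulus of the Hankel function scales as the power $-\nu$ of that argument. Both spectra therefore freeze with the shape $k^{3-2\nu}$, and their ratio is $r=48c_s^{2\nu}$. Using $c_s^2=s/3$, we obtain
\begin{equation}\label{nsr}
n_s-1=n_T=-\frac{2s}{1-s},\qquad
r=48\left[\frac{1-n_s}{3(3-n_s)}\right]^{(4-n_s)/2}.
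\end{equation}
The relation between $r$ and $n_s$ contains no free parameter. At fixed $k/(\tilde a_cH_c)$, the amplitude is proportional to $H_c^2$, so it can be matched by the choice of $\theta$.

For the bispectrum, let $X=Y^2/2$. At leading order in the slow variation of the background, a general $P(\sigma,X)$ gives the following amplitude on equilateral triangles \cite{CHKS07}, written in the sign convention of the Planck analyses:
\begin{equation}
f^{\rm eq}_{\rm NL}=-\frac{35}{108}\left(\frac1{c_s^2}-1\right)+\frac5{81}\left(\frac1{c_s^2}-1-2\Lambda\right),\qquad
\Lambda=\frac{X^2P_{XX}+\frac23X^3P_{XXX}}{XP_X+2X^2P_{XX}}.
\end{equation}
The numerator of $\Lambda$ vanishes for both $P=X$ and $P=\sqrt X$. Hence $\Lambda=0$ for (\ref{P}). At the same order, $r=16\epsilon c_s$ \cite{GM99}, which here equals $48c_s^3$. It follows that
\begin{equation}\label{fNL}
f^{\rm eq}_{\rm NL}\simeq-\frac{85}{324}\left(\frac3\epsilon-1\right)\simeq-\frac{85}{324}\left[\left(\frac{48}{r}\right)^{2/3}-1\right].
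\end{equation}
This consistency relation does not depend on the choice (\ref{zeta}). It holds for any slowly varying inflationary solution of (\ref{Slocal}), whatever $B$ and $\omega(\phi)$ are.

\subsection{Comparison with observational bounds}

The combination of Planck, SPT, ACT and BICEP/Keck data gives $n_s=0.9682\pm0.0032$, and $r<0.034$ at 95\% confidence. Adding DESI data moves the tilt to $n_s=0.9728\pm0.0029$ \cite{Bal26}. The Planck PR4 bispectrum gives $f^{\rm eq}_{\rm NL}=6\pm46$ \cite{Jung25}. For two values of $s$ that match these tilts, (\ref{nsr}) and the first expression in (\ref{fNL}) give:
\begin{center}
\begin{tabular}{ccccc}
\hline
$s$ & $n_s$ & $c_s$ & $r$ & $f^{\rm eq}_{\rm NL}$\\
\hline
$1/64$ & $0.9683$ & $0.072$ & $0.017$ & $-50$\\
$1/75$ & $0.9730$ & $0.067$ & $0.013$ & $-59$\\
\hline
\end{tabular}
\end{center}
Both rows satisfy the tensor bound. If (\ref{fNL}) is identified with the amplitude of the equilateral template, which is the usual approximation, both lie within $1.5$ standard deviations of the measured value. The first row includes the nonsingular example (\ref{example}). For that row, $\mathcal P_{\mathcal R}=2.1\times10^{-9}$ corresponds to $\tilde H\simeq1.3\times10^{-5}M$ at horizon crossing.

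In the same approximation, the two-standard-deviation limit $f^{\rm eq}_{\rm NL}>-86$ and relation (\ref{fNL}) imply
\begin{equation}
r\gtrsim0.008 .
\end{equation}
An upper limit on $r$ well below this value would exclude slowly varying kinetic inflation in the theory (\ref{Slocal}) for all deformations at once.

\section{Conclusions}
\label{conclusion}

We have solved vacuum BD cosmology with an arbitrary bracket between the momenta (section \ref{setting}). The general solution confirms the accelerating epoch and the exit found in \cite{RMM19}. It also shows that, with a power-law deformation, they yield less than half a physical e-fold unless the null energy condition is violated. The deformation (\ref{zeta}) removes this limitation. It gives arbitrarily long inflation with a graceful exit in both frames, and it admits a history that is nonsingular in the JF (sections \ref{solutions} and \ref{horizon}).

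We have also obtained a covariant action (section \ref{covariant}) and its perturbation theory (section \ref{pert}). The deformation acts as a pressure that carries no energy density, and the Bianchi identity then forces $c_s^2=\epsilon/3$. This relation decides the stability of the backgrounds and ties $r$ and $f^{\rm eq}_{\rm NL}$ to the scalar tilt.

The scope of these results is limited in the following respects.

(i) The background results use only the bracket (\ref{bracket}). The linear perturbation equations require, in addition, conditions (M1) and (M2), and the spectra use the action (\ref{Slocal}) with the Bunch-Davies state. Extensions with anisotropic stress, or with a preferred frame unrelated to $\phi$, may give other predictions.

(ii) The function (\ref{zeta}) was chosen for solvability and has not been derived from quantum gravity. The predictions (\ref{nsr}) depend only on its power-law form at small $a$.

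(iii) Completeness together with stability was shown for the attractor $C=0$, and only in the JF. We do not claim it for generic initial data.

(iv) Inflation ends in a kinetic era. We have not modelled reheating or the later matter content, and our comparison with data uses published intervals rather than a likelihood analysis. Since matter can be coupled covariantly to (\ref{Slocal}), these questions can now be studied with standard methods.

\begin{thebibliography}{99}

\bibitem{BD61} C. Brans and R. H. Dicke, Phys. Rev. 124 (1961) 925.

\bibitem{Lev95} J. J. Levin, Phys. Rev. D 51 (1995) 462; Phys. Rev. D 51 (1995) 1536.

\bibitem{RFK11} S. M. M. Rasouli, M. Farhoudi and N. Khosravi, \emph{Horizon problem remediation via deformed phase space}, Gen. Rel. Grav. 43 (2011) 2895, arXiv:1006.5893.

\bibitem{RM14} S. M. M. Rasouli and P. V. Moniz, \emph{Noncommutative minisuperspace, gravity-driven acceleration and kinetic inflation}, Phys. Rev. D 90 (2014) 083533, arXiv:1411.1346.

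\bibitem{RMM19} S. M. M. Rasouli, J. Marto and P. V. Moniz, \emph{Kinetic inflation in deformed phase space Brans-Dicke cosmology}, Phys. Dark Univ. 24 (2019) 100269, arXiv:1805.05978.

\bibitem{RSFMM18} S. M. M. Rasouli et al., \emph{Inflationary universe in deformed phase space scenario}, Annals Phys. 393 (2018) 288, arXiv:1804.03633.

\bibitem{R22} S. M. M. Rasouli, \emph{Noncommutativity, S\'aez-Ballester theory and kinetic inflation}, Universe 8 (2022) 165, arXiv:2203.00765.

\bibitem{RM24} S. M. M. Rasouli and J. Marto, \emph{Phase space noncommutativity, power-law inflation and quantum cosmology}, arXiv:2311.01627.

\bibitem{YRW26} L. Yang, V. Rajagopal and P. Wu, \emph{Modified Mukhanov-Sasaki equation and primordial perturbations in $\kappa$-deformed non-commutative space-time}, arXiv:2607.24277.

\bibitem{ACG07} N. Afshordi, D. J. H. Chung and G. Geshnizjani, \emph{Cuscuton: a causal field theory with an infinite speed of sound}, Phys. Rev. D 75 (2007) 083513, arXiv:hep-th/0609150.

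\bibitem{BKSW10} D. Bessada, W. H. Kinney, D. Stojkovic and J. Wang, \emph{Tachyacoustic cosmology: an alternative to inflation}, Phys. Rev. D 81 (2010) 043510, arXiv:0908.3898.

\bibitem{IIKS19} A. Ito, A. Iyonaga, S. Kim and J. Soda, \emph{Dressed power-law inflation with a cuscuton}, Phys. Rev. D 99 (2019) 083502.

\bibitem{BGM22} N. Bartolo, A. Ganz and S. Matarrese, \emph{Cuscuton inflation}, arXiv:2111.06794.

\bibitem{HT89} M. Henneaux and C. Teitelboim, \emph{The cosmological constant and general covariance}, Phys. Lett. B 222 (1989) 195.

\bibitem{ADM99} C. Armend\'ariz-Pic\'on, T. Damour and V. Mukhanov, \emph{k-inflation}, Phys. Lett. B 458 (1999) 209.

\bibitem{GM99} J. Garriga and V. Mukhanov, \emph{Perturbations in k-inflation}, Phys. Lett. B 458 (1999) 219.

\bibitem{CHKS07} X. Chen, M.-x. Huang, S. Kachru and G. Shiu, \emph{Observational signatures and non-Gaussianities of general single field inflation}, JCAP 01 (2007) 002, arXiv:hep-th/0605045.

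\bibitem{LPB94} A. R. Liddle, P. Parsons and J. D. Barrow, Phys. Rev. D 50 (1994) 7222.

\bibitem{BGV03} A. Borde, A. H. Guth and A. Vilenkin, Phys. Rev. Lett. 90 (2003) 151301.

\bibitem{W14} C. Wetterich, \emph{Eternal universe}, Phys. Rev. D 90 (2014) 043520.

\bibitem{Bal26} L. Balkenhol et al., \emph{Inflation at the end of 2025: constraints on $r$ and $n_s$ using the latest CMB and BAO data}, Open J. Astrophys. 9 (2026), doi:10.33232/001c.164435.

\bibitem{Jung25} G. Jung, M. Citran, B. van Tent, L. Dumilly and N. Aghanim, \emph{Constraints on primordial non-Gaussianity from Planck PR4 data}, arXiv:2504.00884.

\end{thebibliography}

\end{document}
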